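\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exms}[theorem]{Examples}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\dfn}[1]{{\bfseries\itshape #1\/}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\HF}{\mathrm{HF}}
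\newcommand{\Ray}{\mathrm{Ray}}
\newcommand{\hull}{\mathrm{hull}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{{\restriction}}

\title{Monadic quotients over scattered orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest equivalence relation, under Borel
reducibility, that a finite automaton can recognize on words of length
$\omega^n$. It is equality of subsets of $\omega^n$ modulo the sets of
smaller order type. The same relation is the largest one definable in
monadic second-order logic, with parameters, over any scattered order
of finite rank $n$. Over an arbitrary countable scattered order, every
definable equivalence relation reduces to a transfinite iterate of
equality modulo finite sets. Over a binary tree, such a bound holds
exactly when the tree has countably many branches.
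\end{abstract}

{\bf MSC 2020}: 03E15 03D05 03C85 68Q45

{\bf Keywords:}
automatic equivalence relation, Borel reducibility, reduced product

\section{Introduction}

A presentation of a structure by automata, or by an interpretation in
monadic second-order logic, names the elements of the structure by
words. A regular equivalence relation says when two words name the same
element. On finite words that relation can be eliminated by keeping the
least word of each class. On words of length $\omega$ it can be
eliminated when it has countably many classes \cite{KRB}, but not in
general. The relation $E_0$ of eventual equality has no regular set of
representatives \cite{KL}, and its descriptive complexity was used in
\cite{HKMN} to produce an automatic structure with no injective
presentation.

Longer words give new quotients. Finkel and Todor\v{c}evi\'c \cite{FT}
studied structures presented by automata on words of length $\omega^n$.
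Their main examples are the algebras $\Pw(\omega^n)/I_n$, where $I_n$
is the ideal of the sets of order type less than $\omega^n$. The
underlying equivalence relations are obtained from $E_0$ by iterating
the jump of Louveau \cite{Lou}.

These examples leave open the problem of how complicated an automatic
quotient can be, where quotients are compared by Borel reducibility.
The only upper bound we know in the literature is the one on the Borel
class of the relation, which comes from determinization. It says little
about reducibility. Indeed the $F_\sigma$ equivalence relations already
include orbit relations of turbulent actions, and these lie below no
iterate of $E_0$ under that jump \cite{KR}.

Here we solve the problem for words of length $\omega^n$, for every
$n\geq1$: all the automatic quotients embed into $\Pw(\omega^n)/I_n$.
The result allows arbitrary set parameters and holds for every scattered
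order of rank $n$. For countable scattered orders of infinite rank we
obtain the corresponding transfinite bound, which we do not claim to be
optimal. In particular, no turbulent orbit relation reduces to a
quotient definable over a countable ordinal.

We first prove that the iterated jumps absorb finite sets. We then show
that a regular subset of an infinite product is determined by a sequence
of finite data, which is canonical up to finitely many terms. That
construction uses residuals level by level, as for automata with advice
\cite{KRSZ}. It also uses an alternating chain of hulls, in the spirit
of Wagner's chains \cite{Wag} and of the co-B\"uchi chains of
\cite{ES}. The composition method \cite{She} then gives the bounds by
induction on the rank. We close by comparing orders with trees.

\section{Borel quotients}

We keep each quotient together with the space that presents it. General
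references for this section are \cite{Kec,Gao}.

\begin{definition}
A \dfn{Borel quotient} is a pair $\bX=(X,E)$ of a standard Borel space
and a Borel equivalence relation on it. Its elements are the
$E$-classes. An \dfn{arrow} from $(X,E)$ to $(Y,F)$ is a function
$X/E\to Y/F$ induced by a Borel function $X\to Y$. We write
$\bX\leq\bY$ when there is an injective arrow $\bX\to\bY$, that is, when
$E$ is Borel reducible to $F$. We write $\bX\equiv\bY$ when
$\bX\leq\bY\leq\bX$.
\end{definition}

In the terminology of \cite{MR}, this category is the base of the
elementary quotient completion of the doctrine of Borel subsets.

Finite products and countable sums of Borel quotients are formed in the
evident way. We need three more operations on $\bX=(X,E)$.
\begin{description}
\item[Germs.] The quotient $\bX^\omega/\fin$ is presented by
$X^\omega$. Two sequences are identified when their $n$-th terms are
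$E$-related for almost all $n$, that is, for all but finitely many $n$.
\item[Finite sets.] The quotient $K\bX$ is presented by $X^{<\omega}$.
Two tuples are identified when they list the same set of classes.
\item[Hereditarily finite sets.] Put $\bX_0=\bX$ and
$\bX_{j+1}=\bX+K\bX_j$. The quotient $\HF(\bX)$ is the sum, over $j$, of
the invariant Borel part of $\bX_j$ formed by the elements of rank
exactly $j$. It consists of the elements of $\bX$, as atoms, and of the
hereditarily finite sets over them. Numbers and tuples are coded in it
as usual.
\end{description}
All these operations are monotone for $\leq$.

\begin{definition}
Let $\bF_0$ be $\omega$ with equality. For a countable ordinal
$\beta>0$ let
$$\bG_\beta=\sum_{\gamma<\beta}\omega\times\bF_\gamma,
\qquad\bF_\beta=\bG_\beta^{\,\omega}/\fin.$$
\end{definition}

Constant sequences show that $\bF_\gamma\leq\bG_\beta\leq\bF_\beta$ for
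$\gamma<\beta$.

\begin{exms}\label{exs}
(a) The quotient $\bF_1$ is eventual equality of sequences from a
countably infinite set. It is well known that
$\bF_1\equiv(2^\omega,E_0)$, see \cite[\S6.1]{Gao}.

\noindent(b) Let $I_0=\{\emptyset\}$, an ideal on the one-point set
$\omega^0$. Put $Z\subseteq\omega^{n+1}$ in $I_{n+1}$ when
$\{s\mid(i,s)\in Z\}\in I_n$ for almost all $i$. For the lexicographic
order, $I_n$ is the ideal of the sets of order type less than
$\omega^n$. By definition
$$\Pw(\omega^{n+1})/I_{n+1}\cong(\Pw(\omega^n)/I_n)^\omega/\fin.$$
\end{exms}

\begin{lemma}\label{clos}
The Borel quotients below $\bF_\beta$ are closed under countable sums,
finite products, $K$ and $\HF$. For $\beta>0$, so are those below
$\bG_\beta$.
\end{lemma}

\begin{proof}
Closure under $\HF$ follows from the other three properties. We prove
these by induction on $\beta$. The case $\beta=0$ is clear.

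Let $\beta>0$ and write $\bG$ for $\bG_\beta$. A countable sum of
quotients, each below some $\bF_\gamma$ with $\gamma<\beta$, is below
$\bG$. By the inductive hypothesis, $\omega\times\bG$ and $\bG\times\bG$
are such sums. So is $K\bG$, once it is split according to the finite
set of summands of $\bG$ that an element meets. This proves the claim
for $\bG$. It follows that
$$\omega\times\bF_\beta\leq(\omega\times\bG)^\omega/\fin\leq\bF_\beta,
\qquad
\bF_\beta\times\bF_\beta\cong(\bG\times\bG)^\omega/\fin\leq\bF_\beta.$$

It remains to treat $K\bF_\beta$. Consider sequences $a^1,\dots,a^r$ of
elements of $\bG$. Deleting repetitions is a Borel operation, so we may
assume that their germs are distinct. Let $N(m)$ be the least $N>m+1$
such that the restrictions $a^i\res[m+1,N)$ are pairwise distinct. It
exists, and $N(m)\leq N(m+1)$. Put
$$c_m=\{a^i\res[m,N(m))\mid1\leq i\leq r\}\in K(\bG^{<\omega}).$$
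This is a Borel construction, and the germ of $(c_m)$ depends only on
the set of the germs of the $a^i$.

Suppose that $b^1,\dots,b^{r'}$ give the same $c_m$ for all $m\geq m_0$.
Then $r=r'$, and we may assume $r>0$. The two values of $N(m)$ agree,
and there is a permutation $\pi_m$ with $a^i=b^{\pi_m(i)}$ on
$[m,N(m))$. On $[m+1,N(m))$ we get
$b^{\pi_m(i)}=a^i=b^{\pi_{m+1}(i)}$. The $b^j$ are pairwise distinct on
that interval, so $\pi_m=\pi_{m+1}$. Thus the two tuples list the same
germs. Hence
$K\bF_\beta\leq K(\bG^{<\omega})^\omega/\fin\leq\bF_\beta$.
\end{proof}

The strictness in the next statement is known, see \cite{Lou}. We recall
the short argument.

\begin{prop}\label{finite}
For $1\leq n<\omega$ one has $\bF_n\equiv\Pw(\omega^n)/I_n$ and
$\bF_{n+1}\not\leq\bF_n$.
\end{prop}

\begin{proof}
By \ref{clos} we have $\bG_{n+1}\equiv\bF_n$, so the first claim follows
from \ref{exs}.

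Suppose that a Borel function $f$ reduces equality modulo $I_{n+1}$ to
equality modulo $I_n$. It is continuous on a dense $G_\delta$ set $D$.
Then $Z\in I_{n+1}$ if and only if, for comeagre many $Y$,
$$Y\in D,\qquad Y\triangle Z\in D,\qquad
f(Y)\triangle f(Y\triangle Z)\in I_n.$$
The ideal $I_n$ is $\mathbf\Sigma^0_{2n}$-complete
\cite[\S23.A]{Kec}, and the quantifier ``for comeagre many'' preserves
the class $\mathbf\Pi^0_{2n+1}$ \cite[22.22]{Kec}. So $I_{n+1}$ is
$\mathbf\Pi^0_{2n+1}$, against its $\mathbf\Sigma^0_{2n+2}$-completeness.
\end{proof}

\section{Factors of a tail set}

We use the following facts about languages of $\omega$-words over a
finite alphabet, see \cite{Tho}. Those definable in the monadic theory
of $(\omega,<)$ are those accepted by B\"uchi automata, and also those
accepted by deterministic parity automata. They are called
$\omega$-regular, and they are Borel. Moreover, every $\omega$-regular
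relation contains the graph of an $\omega$-regular function with the
same domain \cite{Sie}.

Throughout the section, $Y_n$ is a non-empty set for each $n\in\omega$,
possibly infinite, and $Y=\prod_nY_n$.

\begin{definition}
A set $D\subseteq Y$ is \dfn{regular} if there are a finite alphabet
$T$, functions $\lambda_n\colon Y_n\to T$ and an $\omega$-regular
language $\cL\subseteq T^\omega$ such that
$$D=\{z\mid(\lambda_n(z_n))_n\in\cL\}.$$
It is a \dfn{tail set} if it is closed under changing finitely many
coordinates.
\end{definition}

Regular tail sets are closed under Boolean operations, as one sees by
taking products of alphabets.

A \dfn{factor} starting at $m$ and ending at $n\geq m$ is an element of
$\prod_{m\leq i<n}Y_i$. The empty factor at $n$ is written
$\varepsilon_n$. For sets of factors, $W\subseteq^*W'$ means that $W'$
contains all the members of $W$ that start late enough. We write
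$W=^*W'$ when this holds in both directions.

A \dfn{layered graph} $\Gamma$ has its vertices divided into levels
indexed by $\omega$, with a finite bound on the size of the levels. Each
edge goes from some level $n$ to level $n+1$ and has a label in $Y_n$.
Parallel edges are allowed. A \dfn{ray} is an infinite path, which may
start at any level. We write $W(\Gamma)$ for the set of labels of
non-empty finite paths. Given a set $A$ of vertices, a ray is
\dfn{accepting} if it visits $A$ infinitely often. We write
$\Ray(\Gamma,A)$ for the set of those $z\in Y$ some tail of which labels
an accepting ray, and we omit $A$ when it contains all the vertices.

\begin{remark}\label{graphs}
The sets $\Ray(\Gamma,A)$ are exactly the regular tail sets. Given
$\Gamma$ and $A$, number the vertices of each level. Let $\lambda_n(a)$
record the edges labelled $a$ and the vertices of $A$ at level $n$. This
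presents $\Ray(\Gamma,A)$ by a language which depends only on the bound
on the levels.

Conversely, let a tail set be presented by $(\lambda_n)$ and $\cL$, and
fix a B\"uchi automaton for $\cL$. Take as vertices of level $n$ the
states that can be reached on some word
$\lambda_0(z_0)\cdots\lambda_{n-1}(z_{n-1})$. Put an edge labelled $a$
for each transition on $\lambda_n(a)$, and let $A$ consist of the
accepting states.
\end{remark}

\begin{lemma}\label{stab}
In a layered graph, let $v_m$ be a vertex of level $m$ for each
$m\geq m_0$. Let $U^m$ be the set of vertices reachable from some
$v_{m'}$ with $m'\geq m$. Then there is $M\geq m_0$ such that
$U^M\setminus U^m$ is finite for every $m\geq M$.
\end{lemma}

\begin{proof}
A vertex of $U^m\setminus U^{m+1}$ is reached from $v_m$ by a path, and
that path lies entirely in $U^m\setminus U^{m+1}$. So, if this set is
infinite, it meets every level from $m$ on. These sets are pairwise
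disjoint and the levels have bounded size. Hence only finitely many of
them are infinite, and it is enough to take $M$ beyond their indices.
\end{proof}

A graph that presents a tail set is far from unique. The next notion
isolates some information that depends on the set alone.

\begin{definition}
A sequence $(w_j)_{j\in\omega}$ of non-empty factors is \dfn{spaced} if
each $w_{j+1}$ starts at or after the end of $w_j$. A set
$D\subseteq Y$ \dfn{meets} it if some $z\in D$ extends $w_j$ for
infinitely many $j$. A set $W$ of non-empty factors is a
\dfn{factor set of $D$} if $D$ meets exactly those spaced sequences that
have infinitely many terms in $W$. In that case we put
$$\hull(D)=\{z\in Y\mid z\res[m,n)\in W
\text{ for almost all $m$ and all $n>m$}\}.$$
\end{definition}

\begin{remark}\label{mono}
Suppose that $D\subseteq D'$ have factor sets $W$ and $W'$. Then
$W\subseteq^*W'$. Otherwise $W\setminus W'$ contains a spaced sequence,
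which $D$ meets and $D'$ does not. Consequently a factor set is unique
up to $=^*$, the hull does not depend on its choice, and
$\hull(D)\subseteq\hull(D')$.
\end{remark}

\begin{lemma}\label{factor}
Let $D=\Ray(\Gamma,A)$, where the levels of $\Gamma$ have size at most
$k$. There are sets of vertices $V_1,\dots,V_k$ such that, for the
disjoint union $\Gamma'$ of the subgraphs they induce, $W(\Gamma')$ is a
factor set of $D$ and
$$D\subseteq\hull(D)=\Ray(\Gamma')\subseteq\Ray(\Gamma).$$
\end{lemma}

\begin{proof}
Take accepting rays $R_1,\dots,R_s$, any two of which share only
finitely many vertices, with $s$ as large as possible. Then $s\leq k$,
and
\begin{enumerate}
\item every accepting ray shares infinitely many vertices with some
$R_i$.
\end{enumerate}
By \ref{stab}, after discarding an initial part of each $R_i$, we also
have
\begin{enumerate}\setcounter{enumi}{1}
\item for each vertex $v$ of $R_i$, almost all the vertices reachable
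from $R_i$ are reachable from $v$.
\end{enumerate}
Let $V_i$ consist of the vertices which are reachable from $R_i$ and
from which $R_i$ is reachable. Put $V_i=\emptyset$ for $i>s$.

By (i), every accepting ray eventually stays in one $V_i$. So
$D\subseteq\Ray(\Gamma')$, and a spaced sequence met by $D$ has
infinitely many terms in $W(\Gamma')$.

Conversely, suppose that infinitely many terms of a spaced sequence
$(w_j)$ are in $W(\Gamma')$. Then infinitely many label paths in the
same $V_i$. Start at a vertex $v$ of $R_i$. By (ii), one of these paths
begins at a vertex reachable from $v$. Go there, follow the path, return
to $R_i$, and follow $R_i$ up to a vertex in $A$. Repeating this
produces an accepting ray. Any $z$ that extends its label belongs to $D$
and extends infinitely many $w_j$.

Thus $W(\Gamma')$ is a factor set. K\H{o}nig's lemma gives
$\hull(D)=\Ray(\Gamma')$, and the last inclusion is clear.
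\end{proof}

\begin{remark}\label{choice}
The proof uses only that $V_1,\dots,V_k$ come from accepting rays that
satisfy (i) and (ii). This requirement does not mention labels. Code the
graph, without labels or multiplicities, and the set $A$ by an
$\omega$-word. The requirement is then expressed in the monadic theory
of $(\omega,<)$. By uniformization, the $V_i$ can be taken to be a fixed
$\omega$-regular, hence Borel, function of that word. We always take
them in this way.
\end{remark}

The class of $W=W(\Gamma)$ modulo $=^*$ involves infinitely many factors
with each starting point. We now replace them with finitely many data
for each level.

The \dfn{residual} of a factor $w$ ending at $n$ is the set $w^{-1}W$ of
the factors $v$ starting at $n$ such that $wv\in W$. For non-empty $w$,
it is determined by the set of the last vertices of the paths labelled
$w$. So there are at most $2^k+1$ residuals at each level. They form a
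layered graph, with an edge labelled $a$ from $\rho$ to
$a^{-1}\rho=\{v\mid av\in\rho\}$.

Let $\cR^m_n$ be the set of residuals of the factors that start at or
after $m$ and end at $n$. Apply \ref{stab} to the vertices
$\varepsilon_m^{-1}W$. It gives a least $M$ such that, for every
$m\geq M$,
\begin{equation}\label{eqres}
\cR^M_n=\cR^m_n\quad\text{for almost all }n.
\end{equation}
Write $\cR_n$ for $\cR^M_n$, and $\rho|N$ for the set of the members of
$\rho$ that end at or before $N$. For $n\geq M$, let $N(n)$ be the least
$N>n$ such that $\rho\mapsto\rho|N$ is injective both on $\cR_n$ and on
$\cR_{n+1}$. The \dfn{$n$-th window} of $W$ is
$$\win_n(W)=\bigl(N(n),\ \{\rho|N(n)\mid\rho\in\cR_n\},\
(\varepsilon_n^{-1}W)|N(n)\bigr).$$
For $n<M$ put $\win_n(W)=\emptyset$.

\begin{lemma}\label{window}
Let $W=W(\Gamma)$ and $W'=W(\Gamma')$ for two layered graphs with labels
in the sets $Y_n$. Then $W=^*W'$ if and only if $\win_n(W)=\win_n(W')$
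for almost all $n$.
\end{lemma}

\begin{proof}
Primes refer to the data for $W'$. Suppose that $W$ and $W'$ agree on
the factors starting at or after $m$, where $m\geq M,M'$. Then they have
the same sets $\cR^m_n$. By (\ref{eqres}), $\cR_n=\cR'_n$ for almost all
$n$. Also $\varepsilon_n^{-1}W=\varepsilon_n^{-1}W'$ for $n\geq m$. So
almost all the windows agree.

Conversely, suppose that the windows agree for $n\geq n_0$, where
$n_0\geq M,M'$. For these $n$ we get bijections
$\pi_n\colon\cR_n\to\cR'_n$ with
$$\pi_n(\rho)|N(n)=\rho|N(n),\qquad
\pi_n(\varepsilon_n^{-1}W)=\varepsilon_n^{-1}W'.$$
Take $\rho\in\cR_n$ and $a\in Y_n$. Both $a^{-1}\pi_n(\rho)$ and
$\pi_{n+1}(a^{-1}\rho)$ belong to $\cR'_{n+1}$. The first agrees with
$a^{-1}\rho$ up to $N(n)$, and the second up to $N(n+1)$. Truncation at
either number is injective on $\cR'_{n+1}$, so the two are equal.

By induction on the length, $\pi_n(w^{-1}W)=w^{-1}W'$ for every $w$ that
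starts at or after $n_0$ and ends at $n$. Now $w\in W$ means that
$\varepsilon_n\in w^{-1}W$, and $\pi_n$ preserves and reflects this
condition. Hence $W=^*W'$.
\end{proof}

\section{Coding a regular set by a germ}

In this section we fix a finite alphabet $T$ and an $\omega$-regular
language $\cL\subseteq T^\omega$. We also fix a deterministic parity
automaton for $\cL$, whose states have priorities in $\{1,\dots,d\}$. It
accepts when the least priority seen infinitely often is odd.

Let $X_n$ be non-empty sets, and write $X_{<n}=\prod_{i<n}X_i$. A
sequence $t$ of functions $t_n\colon X_n\to T$ presents the regular set
$$C=C(t)=\Bigl\{y\in\prod_nX_n\Bigm|(t_n(y_n))_n\in\cL\Bigr\}.$$
We first turn $C$ into a tail set. Call $u,v\in X_{<n}$ equivalent if
the same infinite continuations take them into $C$. Let $P_n$ be the set
of classes. It is finite, because words that lead to the same state are
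equivalent. Put
$$Y_n=P_n\times X_n,\qquad Y=\prod_nY_n,\qquad
\tr(y)=\bigl([y\res n],y_n\bigr)_{n\in\omega}.$$
Let $C^\dagger$ be the set of those $z\in Y$ that agree almost
everywhere with $\tr(y)$ for some $y\in C$. If $\tr(y)$ and $\tr(y')$
agree almost everywhere, then $y$ and $y'$ have equivalent prefixes
followed by the same tail. Therefore
\begin{equation}\label{eqtr}
y\in C\iff\tr(y)\in C^\dagger.
\end{equation}
Note that $P_n$, $\tr$ and $C^\dagger$ depend on $C$ only.

Let $K_c$ be $C^\dagger$ for odd $c$ and $Y\setminus C^\dagger$ for even
$c$. For $0\leq c\leq d$ define
$$H_0=Y,\qquad D_c=H_c\setminus K_c,\qquad H_{c+1}=\hull(D_c).$$

\begin{lemma}\label{peel}
The sets $C^\dagger$, $D_c$ and $H_c$ are well-defined regular tail
sets, and $H_{d+1}=\emptyset$. An element $z\in Y$ is in $C^\dagger$ if
and only if the least $c$ with $z\notin H_{c+1}$ is odd.
\end{lemma}

\begin{proof}
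Let $\Gamma$ be the following layered graph. Its vertices of level $n$
are the states $q$ to which some $u\in X_{<n}$ leads. All such $u$ lie
in one class $p\in P_n$. For each $a\in X_n$ there is an edge labelled
$(p,a)$ from $q$ to the successor of $q$ under the letter $t_n(a)$.

The rays of $\Gamma$ are the final parts of the runs on the words $y$,
and their labels are the corresponding final parts of $\tr(y)$. So
$C^\dagger\subseteq\Ray(\Gamma)$. By (\ref{eqtr}), whenever a tail of
$z$ labels a ray,
\begin{equation}\label{eqpar}
z\in C^\dagger\iff
\text{the least priority recurring on that ray is odd.}
\end{equation}
Thus $C^\dagger$ is a regular tail set: one sends each element of $Y_n$
to the set of edges that it labels. By induction, using \ref{graphs} and
\ref{factor}, the sets $D_c$ and $H_{c+1}$ are defined and are regular
tail sets.

Put $Z_0=Y$. For $1\leq c\leq d+1$ put $Z_c=\Ray(\Gamma_c)$, where
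$\Gamma_c$ is the subgraph on the vertices of priority at least $c$. By
\ref{factor}, $\hull(Z_c)=Z_c$ for these $c$. We claim that
$$Z_c\setminus K_c\subseteq Z_{c+1}\qquad(0\leq c\leq d).$$
For $c=0$ this says that $C^\dagger\subseteq\Ray(\Gamma)$. For $c>0$,
let a tail of $z\notin K_c$ label a ray of $\Gamma_c$. By (\ref{eqpar}),
the priority $c$ does not recur on that ray, so a final part of it lies
in $\Gamma_{c+1}$.

It follows by induction that $H_c\subseteq Z_c$. Indeed, this inclusion
gives $D_c\subseteq Z_{c+1}$, and then
$H_{c+1}\subseteq\hull(Z_{c+1})=Z_{c+1}$ by \ref{mono}. In particular
$H_{d+1}\subseteq Z_{d+1}=\emptyset$.

Finally, let $c$ be least with $z\notin H_{c+1}$. Then $z\in H_c$, and
$z\notin D_c$ because $D_c\subseteq H_{c+1}$. Hence $z\in K_c$.
\end{proof}

Let $W_c$ be the factor set of $D_c$ produced by \ref{graphs},
\ref{factor} and \ref{choice} from the presentations in this proof. The
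languages in those presentations do not depend on $t$, so B\"uchi
automata for them can be fixed in advance. Define
$$\code_n(t)=\bigl((P_0,\dots,P_n),\ \win_n(W_0),\dots,\win_n(W_d)\bigr).$$

We regard $\code_n(t)$ as a hereditarily finite set whose atoms are
subsets of the various $X_{<N}$, each tagged by $N$. The sets $P_i$ are
already of this form. A truncated residual is a finite list of sets $B$
of factors, where the members of $B$ have a common start $m$ and a
common end $N$. We write such a $B$ as the finite function
$$(p_i)\in\prod_{m\leq i<N}P_i\ \longmapsto\
\{u\in X_{<N}\mid(p_i,u_i)_{m\leq i<N}\in B\}.$$
Once the partitions $P_i$ are given, this loses no information.

\begin{theorem}\label{coding}
Let $t$ and $t'$ be two sequences of functions $X_n\to T$. Then
$C(t)=C(t')$ if and only if $\code_n(t)=\code_n(t')$ for almost all $n$.
\end{theorem}

\begin{proof}
Suppose that $C(t)=C(t')$. Then $t$ and $t'$ give the same $P_n$ and the
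same $C^\dagger$. By \ref{mono} and induction on $c$, they give the same
$D_c$, and $W_c=^*W'_c$. By \ref{window}, almost all the codes agree.

Conversely, suppose that almost all the codes agree. Each $P_i$ occurs
in almost all of them, so $t$ and $t'$ give the same $P_i$ for every
$i$. Hence they give the same $Y$ and the same function $\tr$. By
\ref{window} we have $W_c=^*W'_c$ for each $c\leq d$, so the hulls
$H_1,\dots,H_{d+1}$ are the same. These determine $C^\dagger$ by
\ref{peel}, and then $C$ by (\ref{eqtr}).
\end{proof}

To use the codes in a Borel reduction we need to know how they depend on
$t$. Call \dfn{shape} a hereditarily finite set whose atoms are subsets
of the various $T^N$, each tagged by $N$. There are countably many
shapes. For a shape $s$, let $t^*s$ be obtained by replacing each atom
$S\subseteq T^N$ with its inverse image in $X_{<N}$.

\begin{lemma}\label{shape}
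There are Borel functions $s_n$, from sequences of non-empty subsets of
$T$ to shapes, such that for all $(X_i)$ and all $t$
$$\code_n(t)=t^*s_n(A),\qquad\text{where }A=(t_i[X_i])_{i\in\omega}.$$
\end{lemma}

\begin{proof}
Let $s_n(A)$ be the $n$-th code for the sequence of inclusions
$A_i\to T$. We mark the data for this sequence with the superscript $A$.

The functions $t_i\colon X_i\to A_i$ are onto, so inverse image is a
bijection from $P^A_i$ to $P_i$. This gives surjections $Y_i\to Y^A_i$.
The graph $\Gamma$ in the proof of \ref{peel} is obtained from
$\Gamma^A$ by replacing each label with all its preimages. By induction
on $c$, the same is true of the graphs that present $D_c$ and $H_{c+1}$.
Indeed, that replacement leaves the unlabelled graph unchanged, so
\ref{choice} selects the same sets $V_i$. Thus $W_c$ is the inverse
image of $W^A_c$. Inverse image along these surjections is injective,
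and it commutes with residuals and truncations. So the numbers $M$ and
$N(n)$ are the same for $t$ and for $A$, and $\code_n(t)=t^*s_n(A)$.

It remains to see that $s_n$ is Borel. For given $u,v\in T^i$, the
statement that they lie in the same class of $P^A_i$ is an
$\omega$-regular condition on $A$. The sets $V_i$ are Borel functions of
the unlabelled graphs, by \ref{choice}. Since the $Y^A_i$ are finite,
every other step of the construction uses only quantifiers over natural
numbers and finite objects.
\end{proof}

\section{Definable quotients}

Structures are countable and have a finite relational signature.
Formulas are monadic second-order, and their free variables range over
sets. \dfn{Definable} means definable with set parameters. A
\dfn{definable quotient} of a structure $\fA$ with universe $A$ is a
definable subset of some $\Pw(A)^k$ with a definable equivalence
relation on it.

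A formula $\varphi(\bar x,\bar y)$ determines the definable quotient
$\bS_\varphi$ of its instances: it identifies $\bar x$ and $\bar x'$
when
$\forall\bar y\,(\varphi(\bar x,\bar y)\leftrightarrow
\varphi(\bar x',\bar y))$.

\begin{definition}
A structure $\fA$ is \dfn{$\beta$-bounded} if every definable subset of
every $\Pw(A)^k$ is Borel, and $\bS_\varphi\leq\bF_\beta$ for every
formula $\varphi(\bar x,\bar y)$.
\end{definition}

\begin{remark}\label{basic}
(a) Every definable quotient of a $\beta$-bounded structure is below
$\bF_\beta$, since its classes are instances of one formula.

\noindent(b) Finite structures are $0$-bounded. A $\beta$-bounded
structure is $\beta'$-bounded for all $\beta'\geq\beta$.

\noindent(c) If $\fA$ is $\beta$-bounded, so is every structure on the
same universe whose relations are definable in $\fA$.

\noindent(d) Over a non-empty structure, the instances of finitely many
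formulas with the same variables $\bar y$ are instances of a single one.
One adds set variables to $\bar x$, and selects a formula according to
which of them are empty.
\end{remark}

The disjoint union $\fA\sqcup\fB$ carries the relations of both
structures and a predicate for each part. The \dfn{$\omega$-sum} of
structures $\fB_n$ with a common signature is their disjoint union, with
the preorder that compares the indices $n$.

We use the composition theorem in the following form, see
\cite{She,Gur,Rab}. For a given signature, a given number of variables
and a given quantifier rank $r$, there are finitely many $r$-types of
tuples of sets. Each is defined by a formula. For every formula
$\varphi(\bar z)$ there is $r$ such that
\begin{description}
\item[(C1)] in a disjoint union, the truth of $\varphi(\bar z)$ depends
only on the $r$-types of the traces of $\bar z$ on the two parts;
\item[(C2)] in an $\omega$-sum, $\varphi(\bar z)$ holds if and only if
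the sequence of the $r$-types of the traces of $\bar z$ on the $\fB_n$
belongs to a certain $\omega$-regular language.
\end{description}

\begin{lemma}\label{union}
If $\fA$ and $\fB$ are $\beta$-bounded, then so is $\fA\sqcup\fB$.
\end{lemma}

\begin{proof}
We may assume that both are non-empty. Definable sets are Borel by (C1).

Fix $\varphi(\bar x,\bar y)$, where $\bar y$ has length $l$. An instance
of $\varphi$ is a set $C\subseteq U\times V$, for $U=\Pw(A)^l$ and
$V=\Pw(B)^l$. Let $t(u)$ be the $r$-type of $(\bar x\cap A,u)$ and let
$t'(v)$ be that of $(\bar x\cap B,v)$. By (C1), $C$ is the inverse image
under $t\times t'$ of a fixed set of pairs of types. By \ref{basic}(d),
the inverse images under $t$ of sets of types are instances of one
formula $\psi$ over $\fA$. Those under $t'$ are instances of one formula
$\chi$ over $\fB$.

Write $C_u=\{v\mid(u,v)\in C\}$. The finite set
$$\bigl\{\,(\{u'\mid C_{u'}=C_u\},\ C_u)\bigm|u\in U\,\bigr\}$$
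is an element of $K(\bS_\psi\times\bS_\chi)$. It depends only on $C$ and
it determines $C$. A tuple that presents it is obtained from $\bar x$
and the two finite sets $t[U]$ and $t'[V]$, which are Borel functions of
$\bar x$. So
$\bS_\varphi\leq K(\bS_\psi\times\bS_\chi)\leq\bF_\beta$ by \ref{clos}.
\end{proof}

\begin{lemma}\label{sum}
Suppose that each $\fB_n$ is non-empty and $\gamma_n$-bounded, with
$\gamma_n<\beta$. Then the $\omega$-sum of the $\fB_n$ is
$\beta$-bounded.
\end{lemma}

\begin{proof}
By (C2), a definable set is the inverse image of an $\omega$-regular
language under a Borel function. So it is Borel.

Fix $\varphi(\bar x,\bar y)$, where $\bar y$ has length $l$. Let $T$ be
the set of $r$-types and $\cL\subseteq T^\omega$ the language given by
(C2). Put $X_n=\Pw(B_n)^l$, and let $t^{\bar x}_n(a)$ be the $r$-type of
$(\bar x\cap B_n,a)$ in $\fB_n$. The instance of $\varphi$ at $\bar x$
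is $C(t^{\bar x})$.

For $N\geq1$, the inverse images in $X_{<N}$ of the subsets of $T^N$
under $t^{\bar x}$ are instances of one formula $\varphi_N$ over
$\fB_0\sqcup\dots\sqcup\fB_{N-1}$, by \ref{basic}(d). The parameters
are the trace of $\bar x$ and some sets that select the subset of $T^N$.
By \ref{union}, the quotient $\bS_N=\bS_{\varphi_N}$ is below
$\bF_\gamma$ for $\gamma=\max_{i<N}\gamma_i<\beta$. Let $\bS_0$ consist
of the two subsets of the one-point set $X_{<0}$, and put
$\bS=\sum_N\bS_N$. Then $\bS\leq\bG_\beta$, and so
$\HF(\bS)\leq\bG_\beta$ by \ref{clos}.

The sequence $A(\bar x)=(t^{\bar x}_i[X_i])_i$ is a Borel function of
$\bar x$, because the realization of a given type is a definable
condition in $\fB_i$. By \ref{shape}, the shape $s_n(A(\bar x))$ is a
Borel function of $\bar x$ with countably many values. Replace each of
its atoms with the parameters described above. This gives a Borel
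function of $\bar x$ which presents $\code_n(t^{\bar x})$ as an element
of $\HF(\bS)$. By \ref{coding},
$$\bS_\varphi\leq\HF(\bS)^\omega/\fin\leq\bG_\beta^{\,\omega}/\fin
=\bF_\beta.\qedhere$$
\end{proof}

Let $\cS_0$ be the class of finite linear orders. For $\beta>0$, let
$\cS_\beta$ be the closure under finite sums of the following orders:
the members of $\bigcup_{\gamma<\beta}\cS_\gamma$, and the sums of
non-empty such members indexed by $\omega$ or by its reverse $\omega^*$.
By Hausdorff's theorem, a countable linear order is scattered, that is,
contains no copy of the rationals, if and only if it is in $\cS_\beta$
for some countable $\beta$, see \cite[Chapter~5]{Ros}. We call the least
such $\beta$ its \dfn{rank}. An ordinal below $\omega^{\beta+1}$ has
rank at most $\beta$.

\begin{theorem}\label{main}
A countable scattered order of rank $\beta$ is $\beta$-bounded. In
particular, all its definable quotients are below $\bF_\beta$.
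\end{theorem}

\begin{proof}
A finite ordered sum is definable in the disjoint union of its terms. An
ordered sum indexed by $\omega$ or $\omega^*$ is definable in the
$\omega$-sum of its terms. So the claim follows by induction on $\beta$
from \ref{basic}, \ref{union} and \ref{sum}.
\end{proof}

For finite ranks the bound is attained.

\begin{theorem}\label{sharp}
Let $L$ be a countable scattered order of rank $n$, where
$1\leq n<\omega$. Then $L$ has a definable quotient isomorphic to
$\Pw(\omega^n)/I_n$, and every definable quotient of $L$ is below it.
\end{theorem}

\begin{proof}
The second claim follows from \ref{main} and \ref{finite}.

For the first, we show that a non-empty order of finite rank $n$ admits
an injection $j$ from $\omega^n$ with the following property. Write
$J_s$ for the image of the set of the tuples that extend $s$. Then, for
each $s$ of length less than $n$, the sets $J_{s0},J_{s1},\dots$ are
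arranged in increasing order or in decreasing order.

For $n=0$ take any point. For $n>0$, since $\cS_{n-1}$ is closed under
finite sums, the order has a summand outside $\cS_{n-1}$ which is a sum,
indexed by $\omega$ or $\omega^*$, of non-empty orders in $\cS_{n-1}$.
Infinitely many of these have rank exactly $n-1$. This is clear for
$n=1$, and for $n>1$ the summand would otherwise be in $\cS_{n-1}$. Now
apply the inductive hypothesis to each of them.

Take as parameters the image $J$ of $j$ and, for $k<n$, the set $O_k$ of
the points $j(s)$ with $s(k)$ odd. Write $a\approx_kb$ when $a,b\in J$
come from tuples with the same first $k$ coordinates. Each $J_s$ is
convex in $J$. Hence $a\approx_{k+1}b$ holds if and only if
$a\approx_kb$ and membership in $O_k$ is constant on the points of $J$
from $a$ to $b$. So all the relations $\approx_k$ are definable.

Finiteness is definable in a linear order: a set is finite when each of
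its non-empty subsets has a least and a greatest element. Thus one can
say that only finitely many $\approx_k$-classes have a definable
property, by asking for a finite set that meets them all. The recursive
definition in \ref{exs}(b) now shows that the image of $I_n$ under $j$
is a definable ideal of $\Pw(J)$.
\end{proof}

A relation is $\omega^n$-automatic when a finite automaton reading words
of length $\omega^n$ recognizes it. Such relations are definable over
$(\omega^n,<)$, and equality modulo $I_n$ is one of them, see \cite{FT}.
Together with \ref{finite}, this gives the following.

\begin{cor}
Let $1\leq n<\omega$. A Borel equivalence relation is Borel reducible to
an $\omega^n$-automatic one if and only if it is Borel reducible to
equality modulo $I_n$. These classes of relations increase strictly
with $n$.
\end{cor}

\section{Comparing orders and trees}

Let $E_2$ be the relation on $\Pw(\omega)$ that identifies $x$ and $y$
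when $\sum_{n\in x\triangle y}1/(n+1)$ is finite. It is $F_\sigma$, and
it is the orbit relation of a turbulent action. Kanovei and Reeken
proved that no such orbit relation is Borel reducible to a relation
obtained from equality on $\omega$ by iterating countable sums and
reduced products modulo finite sets, see \cite{KR} and
\cite[Chapter~13]{Kan}. So $E_2$ is below no $\bF_\beta$, and \ref{main}
has the following consequence.

\begin{cor}
Neither $E_2$ nor any other turbulent orbit relation is Borel reducible
to an equivalence relation definable over a countable scattered order.
\end{cor}

For trees, $E_2$ is the only obstruction to a bound. By a \dfn{tree} we
mean a prefix-closed subset of $2^{<\omega}$ with the prefix order. Its
successor relations are definable with parameters.

\begin{theorem}
For a tree $\Theta$ the following are equivalent:
\begin{enumerate}
\item $\Theta$ has at most countably many infinite branches;
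\item $\Theta$ is $\beta$-bounded for some countable $\beta$;
\item $E_2$ is Borel reducible to no equivalence relation definable over
$\Theta$.
\end{enumerate}
If they fail, every $F_\sigma$ equivalence relation on $2^\omega$ is
Borel reducible to one fixed equivalence relation definable over
$\Theta$.
\end{theorem}

\begin{proof}
Write $[\Theta]$ for the compact space of infinite branches. For
(i)$\Rightarrow$(ii) we show, by induction on $\beta$, that $\Theta$ is
$\beta$-bounded when the $\beta$-th Cantor--Bendixson derivative of
$[\Theta]$ is empty. If $[\Theta]$ is empty, then $\Theta$ is finite.
Otherwise, by compactness, we may assume that $\beta=\gamma+1$, so the
$\gamma$-th derivative is finite.

Cut the tree at a level that separates the points of that derivative.
By \ref{union} and \ref{basic}(c), it is enough to treat each subtree
above the cut. By the inductive hypothesis, we are left with the case
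where the $\gamma$-th derivative is a single branch $\pi$. Let $\fB_n$
consist of the nodes that extend $\pi\res n$ but not $\pi\res(n+1)$. It
is isomorphic to a non-empty tree whose space of branches has empty
$\gamma$-th derivative, so it is $\gamma$-bounded. The order of $\Theta$
is definable in the $\omega$-sum of the $\fB_n$. Indeed, a node precedes
another if it does so within a summand, or if it is the root of an
earlier summand. Now \ref{sum} applies.

The implication (ii)$\Rightarrow$(iii) follows from the theorem of
Kanovei and Reeken.

Suppose that (i) fails. Then $[\Theta]$ contains a non-empty perfect
set, whose splitting nodes form a copy of $2^{<\omega}$. Taking that
copy as a parameter, we may assume $\Theta=2^{<\omega}$. For
$Z\subseteq2^{<\omega}$, let $B(Z)$ be the set of branches that meet $Z$
finitely often. The relation $B(Z)=B(Z')$ is definable.

Let an equivalence relation $E$ on $2^\omega$ be the union of an
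increasing sequence of closed sets $R_n$. For $x\in2^\omega$ and a node
$s$ of length $m$, let $r_x(s)$ be the least $n$ such that either $n=m$
or $(x\res m,s)$ extends to a pair in $R_n$. The function $r_x$ is
non-decreasing along each branch. It is bounded along $y$ exactly when
$xEy$. So the set $Z_x$ of the nodes at which $r_x$ increases satisfies
$B(Z_x)=[x]_E$. Thus $x\mapsto Z_x$ is a continuous reduction. This
proves the last claim, and with it (iii)$\Rightarrow$(i).
\end{proof}

\begin{remark}
Over a countable ordinal $\alpha$ with
$\omega^\omega\leq\alpha<\omega^{\beta+1}$, all the quotients
$\Pw(\omega^n)/I_n$ are definable. So no single $\bF_n$ with $n$ finite
bounds the definable quotients, while $\bF_\beta$ does. We do not know
whether each definable quotient of $\alpha$ is below some $\bF_n$ with
$n$ finite.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ES} R.~Ehlers and S.~Schewe.
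Natural colors of infinite words.
In {\it FSTTCS 2022}, LIPIcs 250, 2022.

\bibitem{FT} O.~Finkel and S.~Todor\v{c}evi\'c.
A hierarchy of tree-automatic structures.
{\it J. Symbolic Logic} 77 (2012), 350--368.

\bibitem{Gao} S.~Gao.
{\it Invariant Descriptive Set Theory}. CRC Press, 2009.

\bibitem{Gur} Y.~Gurevich.
Monadic second-order theories.
In {\it Model-Theoretic Logics}, Springer, 1985, 479--506.

\bibitem{HKMN} G.~Hjorth, B.~Khoussainov, A.~Montalb\'an and A.~Nies.
From automatic structures to Borel structures.
In {\it LICS 2008}, 431--441.

\bibitem{KRB} \L.~Kaiser, S.~Rubin and V.~B\'ar\'any.
Cardinality and counting quantifiers on omega-automatic structures.
In {\it STACS 2008}, 385--396.

\bibitem{Kan} V.~Kanovei.
{\it Borel Equivalence Relations: Structure and Classification}.
Amer. Math. Soc., 2008.

\bibitem{KR} V.~Kanovei and M.~Reeken.
Some new results on Borel irreducibility of equivalence relations.
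{\it Izv. Math.} 67 (2003), 55--76.

\bibitem{Kec} A.~S.~Kechris.
{\it Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KRSZ} A.~Kruckman, S.~Rubin, J.~Sheridan and B.~Zax.
A Myhill--Nerode theorem for automata with advice.
In {\it GandALF 2012}, EPTCS 96, 238--246.

\bibitem{KL} D.~Kuske and M.~Lohrey.
First-order and counting theories of $\omega$-automatic structures.
{\it J. Symbolic Logic} 73 (2008), 129--150.

\bibitem{Lou} A.~Louveau.
On the reducibility order between Borel equivalence relations.
In {\it Logic, Methodology and Philosophy of Science IX},
North-Holland, 1994, 151--155.

\bibitem{MR} M.~E.~Maietti and G.~Rosolini.
Elementary quotient completion.
{\it Theory Appl. Categ.} 27 (2013), 445--463.

\bibitem{Rab} A.~Rabinovich.
Composition theorem for generalized sum.
{\it Fund. Inform.} 79 (2007), 137--167.

\bibitem{Ros} J.~G.~Rosenstein.
{\it Linear Orderings}. Academic Press, 1982.

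\bibitem{She} S.~Shelah.
The monadic theory of order.
{\it Ann. of Math.} 102 (1975), 379--419.

\bibitem{Sie} D.~Siefkes.
The recursive sets in certain monadic second order fragments of
arithmetic.
{\it Arch. Math. Logik Grundlagenforsch.} 17 (1975), 71--80.

\bibitem{Tho} W.~Thomas.
Languages, automata, and logic.
In {\it Handbook of Formal Languages}, vol.~3, Springer, 1997, 389--455.

\bibitem{Wag} K.~Wagner.
On $\omega$-regular sets.
{\it Inform. and Control} 43 (1979), 123--177.

\end{thebibliography}
\end{document}
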